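\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Maxspec}{Maxspec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Cherednik algebras in positive characteristic]{Rational Cherednik
algebras in positive characteristic, without Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Brown and Changtong on the Goldie
rank, PI-degree, largest simple modules and Azumaya locus of a rational
Cherednik algebra in positive characteristic. The PI-degree is bounded
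above using one explicit central element, and below using one weight
space. The Poincar\'e--Birkhoff--Witt theorem is the only result about
Cherednik algebras that is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

\subsection{}\label{start}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$\h$ be a $k$-vector space of dimension $n\geq 1$. Fix a finite subgroup
$\Gamma$ of $\mathrm{GL}(\h)$ which is generated by pseudo-reflections and
has order prime to $p$. We study the rational Cherednik algebra
$H=H_{1,\mathbf{c}}$ attached to these data by Etingof and Ginzburg
\cite{EG}; its presentation is recalled in (\ref{def}). The parameter
$\mathbf{c}$ is arbitrary. We write $Z$ for the centre of $H$, and
$(-)^{\mathrm{p}}$ for the image of the Frobenius map.

\subsection{}\label{main}
Our purpose is to give a simple proof of the following result of Brown and
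Changtong \cite[Theorem 1.4]{BC}. They take $p$ to be odd, a restriction
which plays no part here.

\begin{thrm}
Keep the hypotheses of (\ref{start}).
\begin{enumerate}
\item The algebra
$Z_0:=(S(\h^*)^{\mathrm{p}})^{\Gamma}\otimes(S(\h)^{\mathrm{p}})^{\Gamma}$
is contained in $Z$, and $H$ is $Z_0$-free of rank $p^{2n}|\Gamma|^3$.
\item $H$ has Goldie rank $|\Gamma|$.
\item $H$ has PI-degree $p^n|\Gamma|$.
\item A simple $H$-module of the largest dimension, $p^n|\Gamma|$,
restricts to $\Gamma$ as the sum of $p^n$ copies of the regular
representation.
\item A maximal ideal $\m$ of $Z$ kills a simple $H$-module of dimension
$p^n|\Gamma|$ exactly when $Z_{\m}$ has finite global dimension. Thus the
Azumaya and smooth loci in $\Maxspec(Z)$ are the same.
\end{enumerate}
\end{thrm}

\subsection{}\label{earlier}
The proof in \cite{BC} deduces (1) from Etingof's description of $\gr Z$
\cite[Appendix 10]{BFG}. Each of the other parts depends on the Dunkl
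embedding. Parts (2) and (4) also use a double centraliser theorem, the
theory of maximal orders and Moody's theorem, while (5) uses
Auslander-regularity and the criterion of Brown and Goodearl
\cite[Theorem 3.8]{BG}. Tikaradze \cite{T} later extended (3) and (5) to
all symplectic reflection algebras. He combines Etingof's theorem and the
Brown--Goodearl criterion with a Morita equivalence from \cite{BC} and a
theorem of Bezrukavnikov and Kaledin on quantisations.

We use none of these results. Two estimates take their place. First, if
$E$ is the Euler element, then $E^p-E$ is central, and its leading term
shows that it has degree at least $|\Gamma|$ over $Z_0$. So the PI-degree
is at most $p^n|\Gamma|$. Second, if a weight of a finite dimensional
module has trivial stabiliser, then its weight space has dimension at
least $p^n$, and has $|\Gamma|$ distinct translates. The two bounds meet.
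This proves (3), and also shows that $H$ is Azumaya outside a subset of
codimension two, from which (5) follows by taking a determinant. Parts (2)
and (4) are read off from a rank formula supplied by the
Poincar\'e--Birkhoff--Witt (PBW) theorem.

\subsection{}\label{credit}
Several of the ingredients have appeared before. The central element
$E^p-E$ occurs in \cite[\S4.2]{BC} in rank one, and in \cite[\S3.1]{BM} in
general. The calculation of its degree adapts one made by Bonnaf\'e and
Rouquier for $E$, at $t=0$ in characteristic $0$
\cite[Proposition 5.1.19]{BR}. There the rank of the centre is known
beforehand; here the calculation is used to find it. For direct approaches
to the centrality of $Z_0$, compare \cite[Lemma 3.2]{La} and \cite{BaC}.

The use of a free orbit of weights, on both $\h$ and $\h^*$, comes from
\cite[\S5.3]{BC}. Passing to a single weight space is an elementary
counterpart of the completions of \cite{BE}, which are used in
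characteristic $p$ in \cite[\S5]{BM}. Constancy of rank on the Azumaya
locus is also the principle behind \cite[\S5.2]{BC}. The last step of (5)
is the argument of Le Bruyn \cite{LB} and Brown--Goodearl \cite{BG}. We
give it in full, as it is short for an algebra which is free over a central
polynomial ring.

\subsection{}
The general facts we need are stated in \S\ref{back}. Parts (1) and (2) of
the theorem are proved in \S\ref{structure}, and parts (3)--(5) in
\S\ref{reps}. In \S\ref{qn} we draw a consequence for the centre and pose a
question.

\section{Definitions and background}\label{back}

\subsection{}\label{def}
Let $\langle\,,\rangle$ be the pairing of $\h^*$ with $\h$, and fix dual
bases $\{x_i\}$ of $\h^*$ and $\{y_i\}$ of $\h$. Let $\mathcal{S}$ be the
set of pseudo-reflections in $\Gamma$. Each $s\in\mathcal{S}$ is
diagonalisable, since $p\nmid|\Gamma|$. So there are $\alpha_s\in\h^*$ and
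$\alpha_s^\vee\in\h$ with $\langle\alpha_s,\alpha_s^\vee\rangle=1$, and a
scalar $\lambda_s\neq1$, such that, for $x\in\h^*$ and $y\in\h$,
\begin{equation}\label{refl}
s(x)=x+(\lambda_s-1)\langle x,\alpha_s^\vee\rangle\alpha_s,\qquad
s^{-1}(y)=y+(\lambda_s-1)\langle\alpha_s,y\rangle\alpha_s^\vee .
\end{equation}
Let $\mathbf{c}:s\mapsto c_s$ be a conjugation-invariant function from
$\mathcal{S}$ to $k$, and put $V=\h^*\oplus\h$. Then $H$ is the quotient of
the skew group algebra $T(V)\ast\Gamma$ by the relations
\begin{equation}\label{rel}
[x,x']=[y,y']=0,\qquad
[y,x]=\langle x,y\rangle-\sum_{s\in\mathcal{S}}
c_s\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s,
\end{equation}
for $x,x'\in\h^*$ and $y,y'\in\h$. These are the relations of
\cite[\S2.1]{BC} at $t=1$, written out for the canonical symplectic form on
$V$. We abbreviate
\[
A=S(\h^*),\quad B=S(\h),\quad A_0=(A^{\mathrm{p}})^{\Gamma},\quad
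B_0=(B^{\mathrm{p}})^{\Gamma},\quad N=p^n|\Gamma| .
\]
The Shephard--Todd--Chevalley theorem \cite[Theorem 7.2.1]{Be} says that
$A^\Gamma$ is a polynomial algebra in $n$ variables, over which $A$ is free
of rank $|\Gamma|$. The Frobenius map is injective and equivariant, so
$A_0=\{f^p:f\in A^\Gamma\}$. Hence $A_0$ is a polynomial algebra in $n$
variables, and $A$ is $A_0$-free of rank $N$. The same holds for $B$ and
$B_0$.

\subsection{The PBW theorem}\label{pbw}
Filter $H$ by giving $V$ degree $1$ and $\Gamma$ degree $0$, and write
$\sigma(h)\in\gr H$ for the leading term of a non-zero $h\in H$. The PBW
theorem states that the natural map $S(V)\ast\Gamma\to\gr H$ is an
isomorphism. See \cite[Theorem 1.3]{EG}, or \cite[Theorem 2.1 and
Corollary 2.2]{Gr} for arbitrary characteristic. In particular,
multiplication is a bijection
\begin{equation}\label{triangle}
k\Gamma\otimes A\otimes B\longrightarrow H .
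\end{equation}
Put $e=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. We record three standard
consequences.

\begin{lem}
$H$ is prime and has finite global dimension, and $eHe$ is a domain.
\end{lem}

\begin{proof}
Let $F$ be the field of fractions of $S(V)$. The ring $F\ast\Gamma$ is
simple, by Galois theory, and is a central localisation of $\gr H$. So
$\gr H$ is prime. Also $e(\gr H)e\cong S(V)^\Gamma$ is a domain. Taking
leading terms shows that $H$ is prime and $eHe$ is a domain. Finally,
global dimension is unchanged on forming the skew group ring of a finite
group of invertible order, and the global dimension of a positively
filtered ring is at most that of its associated graded ring
\cite[7.5.6 and 7.6.18]{MR}. So $H$ has global dimension at most $2n$.
\end{proof}

\subsection{Algebras finite over their centres}\label{PI}
Let $R$ be a prime $k$-algebra which is a finite module over its affine
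centre $C$, and let $K$ be the field of fractions of $C$. A maximal ideal
$\m$ of $C$ is called \emph{Azumaya} if $R_\m$ is $C_\m$-free and the map
\[
\mu:R_\m\otimes_{C_\m}R_\m^{\mathrm{op}}\longrightarrow\End_{C_\m}(R_\m)
\]
given by left and right multiplication is bijective. The following facts
are classical; see \cite[Chapters I.13 and III.1]{BGb} and
\cite[Proposition 3.1]{BG}.
\begin{itemize}
\item[(a)] The quotient ring of $R$ is the central simple $K$-algebra
$K\otimes_C R$. Its length as a right module over itself is the
\emph{Goldie rank} of $R$, and its dimension is $d^2$, where $d$ is the
\emph{PI-degree} of $R$.
\item[(b)] The maximal ideals of $C$ are the annihilators in $C$ of the
simple $R$-modules. The largest $k$-dimension of a simple $R$-module is
$d$.
\item[(c)] A maximal ideal $\m$ kills a simple module of dimension $d$ if
and only if it is Azumaya, and then $R/\m R\cong M_d(k)$.
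\end{itemize}

\subsection{Commutative algebra}\label{comm}
We use the following, from \cite[Chapters 10, 13 and 19]{Ei}. Let $C$ be a
commutative noetherian local ring.
\begin{itemize}
\item[(a)] The global dimension of $C$ is the projective dimension of its
residue field.
\item[(b)] (Auslander--Buchsbaum) If $M\neq0$ is a finite $C$-module of
finite projective dimension, then
$\operatorname{pr.dim}M+\depth M=\depth C\leq\dim C$.
\item[(c)] (Krull) On an irreducible affine variety of dimension $m$, the
zero set of a regular function is empty or has dimension at least $m-1$.
\end{itemize}

\section{Cherednik algebras: structure}\label{structure}

\subsection{The central subalgebra $Z_0$}\label{invar}
We begin with Theorem \ref{main}(1), keeping track of the action of
$\Gamma$.

\begin{prop}
The algebra $Z_0=A_0\otimes B_0$ is central in $H$, and $H$ is a free left
module of rank $N^2$ over the group ring $Z_0\Gamma$. So $H$ is $Z_0$-free
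of rank $N^2|\Gamma|=p^{2n}|\Gamma|^3$.
\end{prop}

\begin{proof}
Let $f\in A^\Gamma$ and $y\in\h$. By \eqref{rel}, $[f,y]$ lies in the
subalgebra generated by $A$ and $\Gamma$, and $f$ commutes with this
subalgebra. Hence $(\ad f)^2(y)=0$. In characteristic $p$ we have
$\ad(f^p)=(\ad f)^p$, so $f^p$ commutes with $\h$, as well as with $A$ and
$\Gamma$. Thus $A_0\subseteq Z$, and symmetrically $B_0\subseteq Z$. The
bijection \eqref{triangle} is therefore $Z_0\Gamma$-linear, and
$A\otimes B$ is $Z_0$-free of rank $N^2$ by (\ref{def}).
\end{proof}

It follows that $Z$ is a finite $Z_0$-module, and hence an affine domain of
dimension $2n$. So (\ref{PI}) applies to $H$. From now on, $K_0\subseteq K$
are the fields of fractions of $Z_0\subseteq Z$, $Q=K\otimes_Z H$, and $d$
is the PI-degree of $H$. The domain $K_0\otimes_{Z_0}Z$ has finite
dimension over $K_0$, so it equals $K$. Hence $Q=K_0\otimes_{Z_0}H$ is
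$K_0\Gamma$-free of rank $N^2$. This gives the \emph{rank formula}
\begin{equation}\label{rank}
[K:K_0]\cdot\dim_K(fQ)=N^2\dim_k(fk\Gamma)\qquad(f\in k\Gamma).
\end{equation}
For $f=1$ it reads
\begin{equation}\label{rankone}
[K:K_0]\cdot d^2=N^2|\Gamma| .
\end{equation}

\subsection{Goldie rank}\label{goldie}
Theorem \ref{main}(2) is now immediate.

\begin{thrm}
$H$ has Goldie rank $|\Gamma|$.
\end{thrm}

\begin{proof}
By Lemma \ref{pbw}, $eQe$ is a domain. It has finite dimension over $K$, so
it is a division algebra. Thus $eQ$ is a minimal right ideal of the simple
artinian ring $Q$, and the length of $Q$ is $\dim_KQ/\dim_K(eQ)$. By
\eqref{rank} this ratio is $|\Gamma|$.
\end{proof}

\subsection{The Euler element}\label{euler}
By \eqref{rankone}, to bound $d$ above we must show that $Z$ is large
compared with $Z_0$. One element suffices. Define
\[
\theta=\sum_{i=1}^n x_iy_i,\qquad
E=\theta+\sum_{s\in\mathcal{S}}\frac{c_s}{\lambda_s-1}\,s,\qquad
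z=E^p-E .
\]

\begin{prop}
The element $z$ is central, and $1,z,\ldots,z^{|\Gamma|-1}$ are linearly
independent over $Z_0$. Consequently $d\leq N$.
\end{prop}

\begin{proof}
For $x\in\h^*$ and $y\in\h$, \eqref{rel} and \eqref{refl} give
\begin{align*}
[\theta,x]&=x-\sum_s c_s\langle x,\alpha_s^\vee\rangle\,\alpha_s s, &
[s,x]&=(\lambda_s-1)\langle x,\alpha_s^\vee\rangle\,\alpha_s s,\\
[\theta,y]&=-y+\sum_s c_s\langle\alpha_s,y\rangle\,s\alpha_s^\vee, &
[s,y]&=-(\lambda_s-1)\langle\alpha_s,y\rangle\,s\alpha_s^\vee .
\end{align*}
So $[E,x]=x$ and $[E,y]=-y$. Moreover $E$ commutes with $\Gamma$, as
$\theta$ is invariant and $c_s,\lambda_s$ depend only on the conjugacy
class of $s$. Hence $\ad z=(\ad E)^p-\ad E$ kills the generators of $H$,
and $z\in Z$.

The leading term of $z$ is $q^p$, where $q=\sum_i x_i\otimes y_i$ in the
domain $A\otimes B=S(V)$. Suppose that $\sum_{j<|\Gamma|}a_jz^j=0$, with
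$a_j\in Z_0$ not all zero. The summands of highest degree give a relation
\[
\sum_{j\in J}\sigma(a_j)\,(q^{p})^j=0,\qquad
\emptyset\neq J\subseteq\{0,\ldots,|\Gamma|-1\},
\]
with non-zero coefficients $\sigma(a_j)\in A_0\otimes B_0$. Now let
$\Gamma$ act on $A\otimes B$ \emph{through the first factor only}. This
action fixes the coefficients. It sends $q^p$ to the elements
$(\sum_i\gamma(x_i)\otimes y_i)^p$, for $\gamma\in\Gamma$, which are
distinct because $\Gamma$ acts faithfully on $\h^*$. So a non-zero
polynomial of degree less than $|\Gamma|$ has $|\Gamma|$ roots in a
commutative domain, which is impossible.

Therefore $[K:K_0]\geq|\Gamma|$, and $d\leq N$ by \eqref{rankone}.
\end{proof}

\section{Cherednik algebras: representation theory}\label{reps}

\subsection{Weight spaces and the PI-degree}\label{weights}
Regard $A$ as the ring of polynomial functions on $\h$. The points of $\h$
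with non-trivial stabiliser form a finite union of proper subspaces. Choose
a non-zero $f\in A$ vanishing on them, and put
$u=\prod_{\gamma\in\Gamma}\gamma(f)^p$. Then $0\neq u\in A_0$, and every
$a\in\h$ with $u(a)\neq0$ has trivial stabiliser. Choose $0\neq v\in B_0$
with the same property for $\h^*$.

\begin{lem}
Let $L$ be a non-zero finite dimensional $H$-module on which $u$ or $v$
acts invertibly. Then $\dim_kL\geq N$.
\end{lem}

\begin{proof}
Suppose that $u$ acts invertibly. Decompose $L=\bigoplus_{a\in\h}L_a$ into
generalised eigenspaces for $A$, so that $\gamma L_a=L_{\gamma(a)}$. Fix
$a$ with $L_a\neq0$. Then $u(a)\neq0$, so the $|\Gamma|$ points $\gamma(a)$
are distinct. It is therefore enough to prove that $\dim_kL_a\geq p^n$.

Let $\pi:L\to L_a$ be the projection. It commutes with $A$, and it kills
$sL_a$ for every $s\in\mathcal{S}$. So, by \eqref{rel}, the operators
$X_j=x_j-\langle x_j,a\rangle$ and $Y_i=\pi y_i$ on $L_a$ satisfy
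\begin{equation}\label{heis}
[Y_i,X_j]=\pi\,[y_i,x_j]\big|_{L_a}=\delta_{ij}.
\end{equation}
The $X_j$ commute and are nilpotent, so they all kill some non-zero
$w\in L_a$. For $I=(i_1,\ldots,i_n)$ put
$w_I=Y_1^{i_1}\cdots Y_n^{i_n}w$. By \eqref{heis},
$X_jw_I=-i_jw_{I-\varepsilon_j}$, where $\varepsilon_j$ is the $j$th unit
vector; this does not require the $Y_i$ to commute.

We claim that the $p^n$ vectors $w_I$ with $0\leq i_1,\ldots,i_n<p$ are
linearly independent. Given a non-trivial relation among them, choose an
index $I$ occurring in it with $i_1+\cdots+i_n$ maximal. The operator
$X_1^{i_1}\cdots X_n^{i_n}$ sends $w_I$ to $\pm i_1!\cdots i_n!\,w\neq0$,
and kills all the other terms. This contradiction proves the claim.

If $v$ acts invertibly, exchange the roles of $\h$ and $\h^*$. Only the
sign in \eqref{heis} changes.
\end{proof}

The next result contains Theorem \ref{main}(3).

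\begin{thrm}
$H$ has PI-degree $N$, and $[K:K_0]=|\Gamma|$. Any maximal ideal of $Z$
which does not contain both $u$ and $v$ is Azumaya.
\end{thrm}

\begin{proof}
Let $\m$ be such an ideal; one exists because $Z$ is an affine domain and
$u\neq0$. Let $L$ be a simple module killed by $\m$. One of $u$ and $v$
acts on $L$ as a non-zero scalar. The lemma, (\ref{PI})(b) and Proposition
\ref{euler} now give
\[
N\leq\dim_kL\leq d\leq N .
\]
So $d=N$, and $\m$ is Azumaya by (\ref{PI})(c). The value of $[K:K_0]$
follows from \eqref{rankone}.
\end{proof}

\subsection{The action of $\Gamma$ on the largest simple modules}
\label{regular}
We turn to Theorem \ref{main}(4).

\begin{thrm}
If $L$ is a simple $H$-module of dimension $N$, then
$L\cong(k\Gamma)^{\oplus p^n}$ as $k\Gamma$-modules.
\end{thrm}

\begin{proof}
Let $\m=\mathrm{Ann}_Z(L)$. By (\ref{PI})(c), $H_\m$ is $Z_\m$-free and
$H/\m H\cong L^{\oplus N}$. Let $f\in k\Gamma$ be an idempotent. Then
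$fH_\m$ is a direct summand of $H_\m$, so it is also $Z_\m$-free. Computing
its rank over $Z/\m$ and over $K$, and using \eqref{rank}, we find that
\[
N\dim_k(fL)=\dim_K(fQ)=\frac{N^2}{|\Gamma|}\dim_k(fk\Gamma).
\]
That is, $\dim_k(fL)=p^n\dim_k(fk\Gamma)$. Letting $f$ run through the
primitive central idempotents of the semisimple algebra $k\Gamma$ gives the
result.
\end{proof}

\subsection{The Azumaya and smooth loci}\label{azumaya}
In view of (\ref{PI})(c) and Theorem \ref{weights}, the following is
Theorem \ref{main}(5).

\begin{thrm}
A maximal ideal $\m$ of $Z$ is Azumaya if and only if $Z_\m$ has finite
global dimension.
\end{thrm}

\begin{proof}
Suppose that $\m$ is Azumaya. By Lemma \ref{pbw}, $H/\m H$ has a finite
resolution by projective $H$-modules. Since $H_\m$ is $Z_\m$-free,
localising at $\m$ gives a finite projective resolution of
$H/\m H\cong(Z/\m)^{\oplus N^2}$ over $Z_\m$. So $Z_\m$ has finite global
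dimension, by (\ref{comm})(a).

Conversely, suppose that $Z_\m$ has finite global dimension. The maximal
ideal $\m\cap Z_0$ of the polynomial algebra $Z_0$ is generated by a
regular sequence of length $2n$. This sequence is regular on the free
$Z_0$-module $H$, and hence on $H_\m$. So $\depth H_\m\geq2n=\dim Z_\m$,
and $H_\m$ is $Z_\m$-free by (\ref{comm})(b). Choose $g\in Z\setminus\m$
such that $H'=H[g^{-1}]$ is free over $Z'=Z[g^{-1}]$. Then
\[
\mu:H'\otimes_{Z'}(H')^{\mathrm{op}}\longrightarrow\End_{Z'}(H')
\]
is a map between free $Z'$-modules of the same rank. Let $\Delta\in Z'$ be
its determinant with respect to some bases. The zeros of $\Delta$ in
$\Maxspec(Z')$ are precisely the non-Azumaya points.

By Theorem \ref{weights}, these all lie in the closed set $u=v=0$. That set
has dimension at most $2n-2$, because $Z/(u,v)$ is a finite module over
$A_0/(u)\otimes B_0/(v)$. But $\Maxspec(Z')$ is irreducible of dimension
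$2n$. By (\ref{comm})(c), $\Delta$ has no zeros, and so $\m$ is Azumaya.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A consequence and a question}\label{qn}

\subsection{}\label{normal}
The proof also describes the centre: it is the normalisation of a
hypersurface. This is a characteristic $p$ counterpart of
\cite[Proposition 5.1.19]{BR}.

\begin{cor}
$Z$ is the integral closure of $Z_0[E^p-E]$ in its field of fractions.
\end{cor}

\begin{proof}
By Proposition \ref{euler} and Theorem \ref{weights}, $K=K_0(z)$. As $Z$ is
finite over $Z_0[z]$, it remains to see that $Z$ is integrally closed. The
elements $u$ and $v$ involve disjoint sets of variables of $Z_0$, so they
are coprime. Since $H$ is $Z_0$-free, it follows that
$H=H[u^{-1}]\cap H[v^{-1}]$, and hence that $Z=Z[u^{-1}]\cap Z[v^{-1}]$.
Both of these rings are regular, by Theorems \ref{weights} and
\ref{azumaya}, and so are integrally closed.
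\end{proof}

\subsection{}
Both of our estimates depend on the $\Gamma$-stable decomposition
$V=\h^*\oplus\h$. A general symplectic reflection algebra has no such
decomposition, although parts (3) and (5) of Theorem \ref{main} remain true
for it \cite{T}.

\medskip
\noindent\textbf{Question.} Can the PI-degree of every symplectic
reflection algebra over $k$ be found from explicit central elements,
without first determining $\gr Z$?

\end{document}
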